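\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\calC{\mathcal{C}}
\def\calZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\rhob{\bar\rho}
\def\Rpd{\mathcal{R}^{\mathrm{pd}}}
\def\Rpdl{\mathcal{R}^{\mathrm{pd},\ell}}
\def\Rdef{\mathcal{R}^{\mathrm{def}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tan}{tan}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Increasing the ramification of pseudo-deformation rings: a short proof}
\author{Claude}
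\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_1$, $\chi_2$ be distinct mod $p$ characters of a profinite group, with $p$ odd. We show that if $H^1$ of $\chi_1/\chi_2$ is one-dimensional and $H^2$ vanishes, then every deformation of the pseudo-representation $\chi_1+\chi_2$ comes from a unique deformation of the non-split extension. The proof is a single lifting across a square-zero ideal. It leads to short proofs of Deo's theorems on allowing ramification at one more prime $\ell$, and these now hold without passing to reduced or mod $p$ quotients. In the unobstructed case with $p\,\|\,\ell+1$, we obtain an explicit presentation of the whole pseudo-deformation ring.
\end{abstract}

\maketitle

\section{Introduction}

Boston \cite{Bos} and B\"ockle \cite{Bo} described how the deformation ring of a two-dimensional Galois representation grows when one more prime may ramify. Deo \cite{De} obtained analogues for the pseudo-deformation ring of a reducible representation. The purpose of this article is to give simpler proofs of his four main theorems, in stronger form. Our Theorems A--D imply the theorems with the same letters in the arXiv version of \cite{De}.

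As in \cite{De}, there are two steps. One first realizes pseudo-representations by representations, and then examines the result at the new prime.

\subsection{Pseudo-representations arising from representations}

Let $\FF$ be a finite field of odd characteristic $p$, let $W=W(\FF)$, and let $\calC$ be the category of complete Noetherian local $W$-algebras with residue field $\FF$. Let $G$ be a profinite group satisfying Mazur's condition $\Phi_p$. Fix distinct characters $\chi_1,\chi_2:G\to\FF^\times$, and put $\rhob_0=\chi_1\oplus\chi_2$ and $\chi=\chi_1/\chi_2$.

We write $\Rpd$ for the universal deformation ring of the pseudo-representation of $\rhob_0$. A non-zero class $x\in H^1(G,\chi^{\pm1})$ defines a non-split extension $\rhob_x$, with universal deformation ring $\Rdef_x$. The trace induces a map $\Rpd\to\Rdef_x$.

\subsubsection{\bf Earlier work}
Kisin proved that this map is onto when the relevant $H^1$ is a line \cite[Corollary 1.4.4]{Ki}. For $G=G_{\QQ_p}$, Pa\v{s}k\=unas proved it to be an isomorphism by computing the rings involved \cite[Appendix B]{Pa}.

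For general $G$, under the hypotheses of Theorem~\ref{A} below, Deo proved that it is an isomorphism modulo nilpotents. He proved that it is an isomorphism modulo $p$ if, in addition, $H^2(G,1)=0$ and $\dim H^2(G,\chi^{-i})<\dim H^1(G,\chi^{-i})\le3$. The first proof treats reducible and irreducible primes separately. The second uses Wang-Erickson's $A_\infty$-presentation of $\Rpd/(p)$ \cite{WE2} and a case analysis of associated primes. The reduced quotient and the bound $3$ reappear in \cite[Theorem A]{De2}.

\subsubsection{\bf Main result}
None of these restrictions is needed.

\begin{thmA}\label{A}
Suppose $\dim H^1(G,\chi^i)=1$ and $H^2(G,\chi^i)=0$ for some $i\in\{1,-1\}$, and let $0\ne x\in H^1(G,\chi^i)$. Then, for every $R\in\calC$, every deformation to $R$ of the pseudo-representation of $\rhob_0$ arises from exactly one deformation of $\rhob_x$. Equivalently, $\Rpd\simeq\Rdef_x$.
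\end{thmA}

\subsection{Level raising for pseudo-deformation rings}

Now let $G=G_{\QQ,Np}$ with $p\nmid N$, and suppose that $\rhob_0$ is odd. Let $\ell\nmid Np$ be a prime, and let $\Rpdl$ be the pseudo-deformation ring for $G_{\QQ,N\ell p}$. Write $\omega_p$ for the mod $p$ cyclotomic character.

\begin{thmA}\label{B}
Suppose $\dim H^1(G_{\QQ,Np},\chi^i)=1$ for some $i\in\{1,-1\}$. Suppose also that $p\nmid\ell^2-1$ and $\chi^{-i}|_{G_{\QQ_\ell}}=\omega_p$. Then there are $r_1,\dots,r_{n'},\Phi\in W[[X_1,\dots,X_n,X]]$ such that
\begin{align*}
\Rpdl&\simeq W[[X_1,\dots,X_n,X]]/(r_1,\dots,r_{n'},X(\Phi-\ell)),\\
\Rpd&\simeq W[[X_1,\dots,X_n]]/(\bar r_1,\dots,\bar r_{n'}),
\end{align*}
where $\bar r_j=r_j \bmod X$. One can take $n$ to be the dimension of the tangent space of $\Rpd/(p)$, and $n'=n-3$.
\end{thmA}

Dividing by nilradicals gives part (1) of \cite[Theorem B]{De}. Dividing by $p$ gives part (2), without its assumptions $p\nmid\varphi(N)$ and $\dim H^1(G_{\QQ,Np},\chi^{-i})\le2$. The shape of the presentation is B\"ockle's \cite[Theorem 4.7]{Bo}. His theorem is an input to \cite{De}, but we do not use it.

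Following \cite{De}, call $\rhob_0$ \emph{unobstructed} if $H^1(G_{\QQ,Np},\chi)$ and $H^1(G_{\QQ,Np},\chi^{-1})$ are both one-dimensional.

\begin{thmA}\label{C}
Suppose that $\rhob_0$ is unobstructed, $p\nmid\varphi(N)$, $p\nmid\ell^2-1$, and $\chi^{i}|_{G_{\QQ_\ell}}=\omega_p$ for some $i\in\{1,-1\}$. Then
\[
\Rpdl\simeq W[[X_1,X_2,X_3,X_4]]/(X_4f)
\]
for a non-zero non-unit $f$. If $p^2\nmid\ell^{p-1}-1$, one can take $f=X_2$.
\end{thmA}

For the last statement, define polynomials by $q_0=0$, $q_1=1$ and $q_{n+1}(s)=2sq_n(s)-q_{n-1}(s)$, so that $q_n(1)=n$. Put
\[
L(\xi)=q_\ell\bigl(\sqrt{1+\xi}\bigr)\in\ZZ_p[[\xi]],\qquad\text{so that } L(0)=\ell .
\]

\begin{thmA}\label{D}
Suppose that $\rhob_0$ is unobstructed, $p\nmid\varphi(N)$, $p\,\|\,\ell+1$ and $\chi|_{G_{\QQ_\ell}}=\omega_p$. Put $F_\pm=(Y-1)^{\mp1}-L(X_3)$. Then:
\begin{enumerate}
\item $\Rpdl\simeq W[[X,Y,Z,X_1,X_2,X_3]]/\fa$, where
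\[
\fa=(X_1X_2-ZX_3,\ X_1F_+,\ X_3F_+,\ X_2F_-,\ X_3F_-).
\]
\item $(\Rpdl/(p))^{\mathrm{red}}\simeq\FF[[X,Y,Z,X_1,X_2]]/(X_1X_2,X_1Y,X_2Y)$.
\item Neither $\Rpdl$ nor $\Rpdl/(p)$ is a local complete intersection.
\end{enumerate}
\end{thmA}

Parts (2) and (3) are \cite[Theorem D]{De}, where the ring itself was not determined. We do not revisit the application to Hecke algebras given there.

\subsection{Outline of the proofs}

A pseudo-deformation over $R$ is the trace of a representation in a generalized matrix algebra $\left(\begin{smallmatrix}R&B\\C&R\end{smallmatrix}\right)$. The hypothesis on $H^1$ makes $B$ cyclic, say $B\simeq R/J$. Deo's approach is to show that $J=0$, which is where the extra hypotheses enter.

We allow $J$ to be non-zero. What we then have is a matrix representation whose upper right entry is only defined modulo $J$. The ambiguity is a square-zero ideal whose composition factors are all $\chi$, so the hypothesis on $H^2$ lets us remove it. This gives Theorem~\ref{A}. The presentation in Theorem~\ref{B} then follows from the tame relation $\sigma\tau\sigma^{-1}=\tau^\ell$. One standard obstruction count gives $n'=n-3$ and leads to Theorems~\ref{C} and~\ref{D}.

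The auxiliary ideas are known, and we include their short proofs.
\begin{itemize}
\item The matrix coefficients of \S\ref{gma} go back to Wiles \cite{Wi}. Lemmas~\ref{gmalem} and~\ref{span} are forms of \cite[Theorems 1.4.4 and 1.5.5]{BC}.
\item The uniqueness in Theorem~\ref{A} is Kisin's result quoted above.
\item Lemma~\ref{local} is the computation of Boston and B\"ockle.
\item Lemma~\ref{count} is Mazur's argument \cite[\S1.6]{Ma}, in the local-to-global form of \cite{Bo2}.
\item The generators of $\Rpdl$ used in Theorems~\ref{C} and~\ref{D}, and the relations among them modulo $p$, are essentially those of \cite{De}. To see that there are no further relations we pass to a ring of torus invariants, a viewpoint taken from \cite[\S1.3]{BC} and \cite{WE}.
\end{itemize}
The new step is the lifting argument of \S\ref{comp}.

\subsection{Wayfinding}
The preliminaries are in \S\ref{prelim}, and Theorem~\ref{A} is proved in \S\ref{comp}. The presentation in Theorem~\ref{B} is obtained in \S\S\ref{locsec}--\ref{Bsec}. The rest of \S\ref{ram} counts the relations and proves Theorems~\ref{C} and~\ref{D}.

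\subsection{Notations and conventions}
All functions on profinite groups, and all cochains, are continuous. We write $h^j=\dim_\FF H^j$. For $R\in\calC$, the maximal ideal is $\fm$ or $\fm_R$, and $\Tan R$ is the $\FF$-dual of $\fm/(p,\fm^2)$. A hat denotes a Teichm\"uller lift. A deformation of a representation is a lift up to conjugation by matrices congruent to $1$ modulo $\fm$.

We use the following consequence of Hensel's lemma. Suppose a matrix in $M_2(R)$ is diagonal modulo a proper ideal $I$, with residually distinct diagonal entries. Then it can be diagonalized by a matrix congruent to $1$ modulo $I$.

Fix a lift $\sigma\in G_{\QQ_\ell}$ of the arithmetic Frobenius. Fix also an element $\tau$ of the inertia group $I_\ell$ which generates its maximal pro-$p$ quotient $\ZZ_p(1)$.

\section{Preliminaries}\label{prelim}

\subsection{Pseudo-deformation rings}
A \emph{pseudo-deformation} over $R\in\calC$ consists of a function $t:G\to R$ lifting $\chi_1+\chi_2$ and a character $\delta:G\to R^\times$ lifting $\chi_1\chi_2$, such that
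\[
t(1)=2,\qquad t(gh)=t(hg),\qquad t(gh)+\delta(g)t(g^{-1}h)=t(g)t(h).
\]
Since $2\delta(g)=t(g)^2-t(g^2)$, it is determined by $t$. The functor of pseudo-deformations is represented by $\Rpd\in\calC$ \cite[\S3]{Ch}. The functor of lifts of a residual representation is also representable in $\calC$. So is the functor of its deformations, if its endomorphisms are scalar \cite{Ma,Ra}.

\subsection{Generalized matrix algebras}\label{gma}
Fix $g_0\in G$ with $\chi(g_0)\ne1$. Given a pseudo-deformation over $R$, let $\lambda_j\in R$ be the root of $X^2-t(g_0)X+\delta(g_0)$ lifting $\chi_j(g_0)$. Put
\[
a_g=\frac{t(g_0g)-\lambda_2t(g)}{\lambda_1-\lambda_2},\qquad d_g=t(g)-a_g,\qquad \langle g,h\rangle=a_{gh}-a_ga_h .
\]
Then $a_g\equiv\chi_1(g)$, $d_g\equiv\chi_2(g)$ and $\langle g,h\rangle\equiv0$ modulo $\fm$. Suppose $t$ is the trace of a representation sending $g_0$ to $\diag(\lambda_1,\lambda_2)$. Then $a_g$ and $d_g$ are its diagonal entries, and $\langle g,h\rangle$ is the upper right entry at $g$ times the lower left entry at $h$.

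\begin{lem}\label{gmalem}
Suppose $R$ is finite. There are a finite $R$-algebra $E=\left(\begin{smallmatrix}R&B\\C&R\end{smallmatrix}\right)$ and a homomorphism
\[
G\to E^\times,\qquad g\mapsto\mat{a_g}{b_g}{c_g}{d_g},
\]
whose image spans $E$. The products $B\times C\to R$ and $C\times B\to R$ agree. We have $b_{g_0}=0$ and $c_{g_0}=0$, and $g^2-t(g)g+\delta(g)=0$ in $E$ for all $g\in G$.
\end{lem}

\begin{proof}
Extend $t$ linearly, and let $E$ be the quotient of $R[G]$ by the two-sided ideal $\{y: t(yz)=0\text{ for all }z\}$. As $t$ factors through a finite quotient of $G$, the algebra $E$ is finite and $G\to E^\times$ is continuous.

The last axiom for $(t,\delta)$ says that $t(g)-g=\delta(g)g^{-1}$ in $E$. This gives the quadratic identity. It also shows that the linear map $y\mapsto y^*=t(y)-y$ reverses products.

Thus $e_1=(g_0-\lambda_2)/(\lambda_1-\lambda_2)$ and $e_2=1-e_1$ are idempotents of trace $1$, and $e_1^*=e_2$. If $y\in e_1Ee_1$, then $y^*\in e_2Ee_2$, so $0=e_1y^*=t(y)e_1-y$. Hence $t$ identifies $e_1Ee_1$ with $R$, and likewise $e_2Ee_2$. Take $B=e_1Ee_2$ and $C=e_2Ee_1$. The remaining claims follow from
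\[
t(e_1g)=a_g,\qquad t(bc)=t(cb),\qquad g_0=\lambda_1e_1+\lambda_2e_2.\qedhere
\]
\end{proof}

Written out, the homomorphism property says
\begin{equation}\label{rules}
\begin{aligned}
a_{gh}&=a_ga_h+b_gc_h, & b_{gh}&=a_gb_h+d_hb_g,\\
c_{gh}&=a_hc_g+d_gc_h, & d_{gh}&=d_gd_h+b_hc_g .
\end{aligned}
\end{equation}
In particular $b_gc_h=\langle g,h\rangle$, so $BC\subset\fm$.

Let $\calZ^+$ be the space of functions $x:G\to\FF$ such that
\[
x(gh)=\chi_1(g)x(h)+\chi_2(h)x(g),\qquad x(g_0)=0 .
\]
Define $\calZ^-$ by exchanging $\chi_1$ and $\chi_2$. The map $x\mapsto[x/\chi_2]$ identifies $\calZ^+$ with $H^1(G,\chi)$, because each class has exactly one cocycle vanishing at $g_0$. Likewise $\calZ^-\simeq H^1(G,\chi^{-1})$. Say that a subset $\Sigma\subset G$ \emph{detects} $\calZ^\pm$ if no non-zero element of $\calZ^\pm$ vanishes on $\Sigma$.

\begin{lem}\label{span}
Let $M$ be a finite $R$-module. Let $\beta:G\to M$ satisfy $\beta(gh)=a_g\beta(h)+d_h\beta(g)$ and $\beta(g_0)=0$. If $\Sigma$ detects $\calZ^+$, then $\beta(\Sigma)$ and $\beta(G)$ span the same submodule. The same holds for $\calZ^-$, with $a$ and $d$ exchanged.
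\end{lem}

\begin{proof}
Otherwise there is a non-zero $R$-linear map from the span of $\beta(G)$ to $\FF$ which kills $\beta(\Sigma)$. Its composite with $\beta$ is a non-zero element of $\calZ^+$ vanishing on $\Sigma$.
\end{proof}

\subsection{Galois cohomology}
Let $V$ be a finite-dimensional representation of $\Gamma=G_{\QQ,N'p}$ over $\FF$, where $N'$ is $N$ or $N\ell$. We use three standard facts.
\begin{itemize}
\item[(E)] $h^1(\Gamma,V)-h^0(\Gamma,V)-h^2(\Gamma,V)$ is the dimension of the $(-1)$-eigenspace of complex conjugation on $V$ \cite[(8.7.4)]{NSW}.
\item[(L)] For a character $\psi:G_{\QQ_\ell}\to\FF^\times$, the number $h^2(G_{\QQ_\ell},\psi)$ is $1$ if $\psi=\omega_p$, and is $0$ otherwise \cite[(7.2.6)]{NSW}.
\item[(S)] If $N'=N\ell$, then $H^2(\Gamma,V)\to H^2(G_{\QQ_\ell},V)$ is onto.
\end{itemize}
Fact (S) comes from the exact Poitou--Tate sequence \cite[(8.6.10)]{NSW}
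\[
H^2(\Gamma,V)\to\bigoplus_{q\mid N\ell p}H^2(G_{\QQ_q},V)\to H^0(\Gamma,V^\vee(1))^\vee,
\]
since by local duality the summand $q=p$ already maps onto the last term. Only (E) is needed for the presentation in Theorem~\ref{B}.

\begin{lem}\label{infl}
Let $\psi:G_{\QQ,Np}\to\FF^\times$ be a character, and let $\xi$ be a $1$-cocycle of $G_{\QQ,N\ell p}$ with values in $\psi$. If $\xi(\tau)=0$, then $\xi$ is inflated from $G_{\QQ,Np}$. If $\psi(\sigma)\ne\ell$, then $\xi(\tau)=0$.
\end{lem}

\begin{proof}
On the kernel of $G_{\QQ,N\ell p}\to G_{\QQ,Np}$, the cocycle is a conjugation-equivariant homomorphism to $\FF$. This kernel is the closed normal subgroup generated by $I_\ell$, which gives the first claim. For the second, $\psi(\sigma)\xi(\tau)=\xi(\sigma\tau\sigma^{-1})=\ell\,\xi(\tau)$.
\end{proof}

\section{Comparison between $\Rpd$ and $\Rdef_x$}\label{comp}

\begin{proof}[Proof of Theorem~\ref{A}]
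Exchanging $\chi_1$ and $\chi_2$ if necessary, take $i=1$. View $x$ as a generator of $\calZ^+$, so that $\rhob_x=\left(\begin{smallmatrix}\chi_1&x\\0&\chi_2\end{smallmatrix}\right)$. Rescaling $x$ only conjugates $\rhob_x$, so we may assume that $x(g_1)=1$ for some $g_1\in G$. Then $\{g_1\}$ detects $\calZ^+$. Both functors are representable in $\calC$, so it suffices to treat finite rings $R$. Let $t$ be a pseudo-deformation over such a ring.

\smallskip
\emph{Existence.} Take $E$ as in Lemma~\ref{gmalem}, and put $b=b_{g_1}$. By Lemma~\ref{span}, $B=Rb$.

If $b\ne0$, let $J=\Ann(b)$ and define $\beta:G\to R/J$ by $b_g=\beta(g)b$. The reduction of $\beta$ modulo $\fm$ lies in $\calZ^+$ and takes the value $1$ at $g_1$, so it is $x$. If $b=0$, let $J=\fm$ and $\beta=x$. In both cases $\beta$ lifts $x$, and
\[
Jb=0,\qquad b_g=\beta(g)b,\qquad\beta(gh)=a_g\beta(h)+d_h\beta(g).
\]
Put $\gamma(g)=bc_g$, an element of $\fm\cap\Ann(J)$. Then $\beta(g)\gamma(h)=b_gc_h$.

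Consider
\[
A=\mat{R}{R}{\Ann(J)}{R}\subset M_2(R),\qquad\fn=\mat{0}{J}{0}{0}.
\]
Here $A$ is a subring, $\fn$ is a two-sided ideal of $A$, and $\fn^2=0$. By \eqref{rules},
\[
r:G\to(A/\fn)^\times,\qquad r(g)=\mat{a_g}{\beta(g)}{\gamma(g)}{d_g}
\]
is a homomorphism. The obstruction to lifting it through
\[
1\to1+\fn\to A^\times\to(A/\fn)^\times\to1
\]
lies in $H^2(G,\fn)$, where $g$ acts on $\fn\simeq J$ as multiplication by $a_g/d_g$. A composition series of the $R$-module $J$ is therefore $G$-stable, and all its factors are isomorphic to $\chi$. Since $H^2(G,\chi)=0$, we get $H^2(G,\fn)=0$.

Hence $r$ lifts to a homomorphism $\rho:G\to A^\times\subset\GL_2(R)$. Its trace is $a_g+d_g=t(g)$, and it reduces to $\rhob_x$.

\smallskip
\emph{Uniqueness.} Let $\rho$ and $\rho'$ be lifts of $\rhob_x$ with trace $t$. Conjugate each by a matrix congruent to $1$, so that it sends $g_0$ to $\diag(\lambda_1,\lambda_2)$ and has upper right entry $1$ at $g_1$. At any $g$, both then have diagonal entries $a_g$, $d_g$ and lower left entry $\langle g_1,g\rangle$. The difference of their upper right entries satisfies the hypotheses of Lemma~\ref{span} and vanishes at $g_1$. So it is zero, and $\rho=\rho'$.
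\end{proof}

\section{Increasing the ramification}\label{ram}

In Theorems~\ref{B}--\ref{D} we have $p\nmid\ell-1$ and $\chi(\sigma)=\ell^{\pm1}\ne1$. We assume this from now on. We take $g_0=\sigma$, and put $\theta=\lambda_2/\lambda_1$.

\subsection{The relation at $\ell$}\label{locsec}

\begin{lem}\label{local}
Let $\rho$ be a representation of $G_{\QQ,N\ell p}$ of one of the following kinds:
\begin{itemize}
\item a lift to $R\in\calC$ of $\rhob_0$, or of some $\rhob_x$ unramified at $\ell$, with $\rho(\sigma)=\diag(\lambda_1,\lambda_2)$;
\item the homomorphism of Lemma~\ref{gmalem}.
\end{itemize}
Then $\rho(I_\ell)$ is topologically generated by $\rho(\tau)$, and
\begin{equation}\label{tame}
\rho(\tau)=\mat{\sqrt{1+uv}}{u}{v}{\sqrt{1+uv}},\qquad(\theta^{-1}-L(uv))\,u=0,\qquad(\theta-L(uv))\,v=0 .
\end{equation}
Conversely, let $Q\in\calC$, and let $\lambda_1,\lambda_2\in Q^\times$ and $u,v\in\fm_Q$ satisfy the last two equations. Then these formulas for $\rho(\sigma)$ and $\rho(\tau)$ define a representation $G_{\QQ_\ell}\to\GL_2(Q)$.
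\end{lem}

\begin{proof}
The group $\rho(I_\ell)$ is pro-$p$. For the first kind this is clear. For the second kind it lies in $1+\left(\begin{smallmatrix}\fm&B\\C&\fm\end{smallmatrix}\right)$, and this ideal is nilpotent because its square lies in $\fm E$. So $T=\rho(\tau)$ generates $\rho(I_\ell)$, and $\rho(\sigma)T\rho(\sigma)^{-1}=T^\ell$.

We have $\delta(\tau)\equiv1$ and $\delta(\tau)^{\ell-1}=1$, whence $\delta(\tau)=1$. Thus $T^2-2sT+1=0$, where $s=t(\tau)/2\equiv1$. By induction, $T^\ell=q_\ell(s)T-q_{\ell-1}(s)$.

Comparing diagonal entries in the tame relation gives
\[
(q_\ell(s)-1)a_\tau=q_{\ell-1}(s)=(q_\ell(s)-1)d_\tau.
\]
As $q_\ell(s)-1\equiv\ell-1$ is a unit, $a_\tau=d_\tau=s$. Now $(T-s)^2=s^2-1$ gives $s=\sqrt{1+uv}$. Comparing off-diagonal entries gives the two equations.

For the converse, the two equations say that $\rho(\sigma)T\rho(\sigma)^{-1}$ and $T^\ell$ have the same off-diagonal entries. Each of these matrices has determinant $1$ and two equal diagonal entries congruent to $1$, so the matrices are equal. As $T\equiv1$, we get a representation of the quotient $\ZZ_p(1)\rtimes\widehat\ZZ$ of $G_{\QQ_\ell}$.
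\end{proof}

\subsection{Comparison between $\Rpdl$ and $\Rpd$}\label{Bsec}

\begin{proof}[Proof of Theorem~\ref{B}, apart from its last sentence]
We may take $i=1$. Then $\chi(\sigma)=\ell^{-1}\ne\ell$ in $\FF$. By Lemma~\ref{infl}, the groups $G_{\QQ,Np}$ and $G_{\QQ,N\ell p}$ have the same one-dimensional $H^1$ with values in $\chi$. By (E), both have $H^2=0$ with values in $\chi$. So Theorem~\ref{A} identifies $\Rpd$ and $\Rpdl$ with the deformation rings of a single $\rhob_x$ for these two groups.

Let $\rho$ be the universal deformation over $\Rpdl$, with $\rho(\sigma)$ diagonal. In \eqref{tame}, the factor $\theta^{-1}-L(uv)\equiv\ell^{-1}-\ell$ is a unit. Hence $u=0$, and
\[
\rho(\tau)=\mat{1}{0}{v}{1},\qquad v(\theta-\ell)=0 .
\]
A deformation is unramified at $\ell$ exactly when its classifying map kills $v$. Therefore $\Rpd=\Rpdl/(v)$.

Choose $y_1,\dots,y_n$ in the maximal ideal of $\Rpdl$ whose images, together with $p$, generate the maximal ideal of $\Rpd$. Then $X_j\mapsto y_j$, $X\mapsto v$ defines a surjection $W[[X_1,\dots,X_n,X]]\to\Rpdl$. Let $\Phi$ be any preimage of $\theta$. We obtain a surjection
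\begin{equation}\label{pi}
\pi:Q=W[[X_1,\dots,X_n,X]]/(X(\Phi-\ell))\longrightarrow\Rpdl .
\end{equation}
Let $r_1,\dots,r_{n'}$ lift generators of $\ker\pi$. This gives the presentation of $\Rpdl$, and setting $X=0$ gives that of $\Rpd$.
\end{proof}

\subsection{The number of relations}

In this subsection $G=G_{\QQ,N\ell p}$. Let $(\rhob,S,\rho)$ be one of the following:
\begin{itemize}
\item[(a)] $\rhob=\rhob_x$, and $\rho$ is its universal deformation, defined over $S$;
\item[(b)] $\rhob=\rhob_0$, and $\rho$ is universal among its lifts with $\rho(\sigma)$ diagonal, defined over $S$.
\end{itemize}
In (b), the ring $S$ is the quotient of the universal lifting ring by the two off-diagonal entries at $\sigma$. Taking matrix entries of lifts to $\FF[\epsilon]$ gives
\begin{equation}\label{tanS}
\Tan S\simeq H^1(G,1)^2\oplus\calZ^+\oplus\calZ^-\qquad\text{in case (b)}.
\end{equation}
So $\dim\Tan S=h^1(G,\ad\rhob)$ in both cases.

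\begin{lem}\label{count}
Let $Q\to S$ be a surjection in $\calC$ with kernel $K$. If $\rho|_{G_{\QQ_\ell}}$ lifts to $Q$, then the minimal number of generators of $K$ is at most
\[
\dim\Tan Q-2-h^0(G,\ad\rhob)-h^2(G_{\QQ_\ell},\ad\rhob).
\]
\end{lem}

\begin{proof}
The obstruction to lifting $\rho$ to $Q/\fm_QK$ lies in $H^2(G,\ad\rhob)\otimes K/\fm_QK$. View it as a linear map
\[
o:(K/\fm_QK)^\vee\to H^2(G,\ad\rhob).
\]
By hypothesis, its image restricts to zero at $\ell$. So (S) shows that its rank is at most $h^2(G,\ad\rhob)-h^2(G_{\QQ_\ell},\ad\rhob)$.

Let $\mu:K\to\FF$ be a non-zero element of $\ker o$. Then $\rho$ lifts to $Q_\mu=Q/\ker\mu$, and in case (b) the lift can be made diagonal at $\sigma$. By universality, $Q_\mu\to S$ has a section. Thus $Q_\mu=S\oplus\FF\epsilon$, and $\mu$ is the restriction of a tangent vector of $Q$.

The restriction map $\Tan Q\to(K/\fm_QK)^\vee$ has kernel $\Tan S$. So $\dim\ker o\le\dim\Tan Q-h^1(G,\ad\rhob)$. Now add the two bounds, and use $h^1-h^2=h^0+2$, which is (E) for $\ad\rhob$.
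\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Apply case (a) to \eqref{pi}. If $\Lambda\in Q$ lifts $\lambda_1$, then
\[
\sigma\mapsto\diag(\Lambda,\Lambda\Phi),\qquad\tau\mapsto\mat{1}{0}{X}{1}
\]
lifts $\rho|_{G_{\QQ_\ell}}$ to $Q$, by Lemma~\ref{local}. We have $\dim\Tan Q\le n+1$ and $h^0(G,\ad\rhob_x)=1$. On $G_{\QQ_\ell}$ we have $\ad\rhob_x=1\oplus1\oplus\chi\oplus\chi^{-1}$, and exactly one summand is $\omega_p$. By (L) and Lemma~\ref{count}, $\ker\pi$ is generated by $n-3$ elements. This holds for every choice of $y_1,\dots,y_n$ and $\Phi$.
\end{proof}

\subsection{Unobstructed pseudo-representations with $p\nmid\ell^2-1$}

For the rest of the article, $\rhob_0$ is unobstructed and $p\nmid\varphi(N)$. Choose $g_\pm\in G_{\QQ,N\ell p}$ whose image in $G_{\QQ,Np}$ detects the line $\calZ^\pm$ of that group. By Lemma~\ref{infl}, the set $\{g_\pm,\tau\}$ detects $\calZ^\pm$ for $G_{\QQ,N\ell p}$.

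By the Kronecker--Weber theorem, both groups have maximal abelian pro-$p$ quotient $1+p\ZZ_p$. Let $g_*$ be an element mapping to a topological generator of it. If $p^2\nmid\ell^{p-1}-1$, we take $g_*=\sigma$.

\begin{lem}\label{gens}
Let $G$ be $G_{\QQ,Np}$ or $G_{\QQ,N\ell p}$, and let $\Sigma^\pm$ detect $\calZ^\pm$. The maximal ideal of the pseudo-deformation ring of $G$ is generated by
\[
p,\qquad a_{g_*}-\hat\chi_1(g_*),\qquad d_{g_*}-\hat\chi_2(g_*),\qquad\langle g,h\rangle\quad(g\in\Sigma^+,\ h\in\Sigma^-).
\]
\end{lem}

\begin{proof}
Let $R$ be the quotient by these elements and by $\fm^2$. Over $R$ we have $BC=0$, by Lemma~\ref{span}. So $a$ and $d$ are characters, by \eqref{rules}. The characters $a/\chi_1$ and $d/\chi_2$ take values in a $p$-group and kill $g_*$, so they are trivial. Thus $t=\chi_1+\chi_2$ over $R$. By universality, the surjection onto $R$ factors through $\FF$. Hence $R=\FF$, and Nakayama's lemma applies.
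\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $\chi^{-1}|_{G_{\QQ_\ell}}=\omega_p$. By Lemma~\ref{gens} with $\Sigma^\pm=\{g_\pm\}$, we can take $n=3$ in \eqref{pi}. Then $n'=0$, so $\pi$ is an isomorphism. Put $X_4=X$ and $f=\Phi-\ell$.

The element $f$ is a non-unit because $\theta\equiv\ell$. It is non-zero because the map $\Rpdl\to W$ defined by $\hat\chi_1+\hat\chi_2$ sends $\theta$ to a root of unity, which cannot equal $\ell$.

If $p^2\nmid\ell^{p-1}-1$, then $a_{g_*}=\lambda_1$ and $d_{g_*}=\lambda_2=\theta\lambda_1$. So we can choose
\[
y_1=\lambda_1-\hat\chi_1(\sigma),\qquad y_2=\theta-\ell,\qquad y_3=\langle g_+,g_-\rangle,\qquad\Phi=\ell+X_2.\qedhere
\]
\end{proof}

\subsection{Unobstructed pseudo-representations with $p\,\|\,\ell+1$}

\begin{proof}[Proof of Theorem~\ref{D}]
Here $\theta\equiv-1$ and $g_*=\sigma$. On $G_{\QQ_\ell}$ we have $\chi=\chi^{-1}=\omega_p$.

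\smallskip
(1) Let $P=W[[X,Y,Z,X_1,X_2,X_3]]$. Map it to $\Rpdl$ by sending the six variables, in order, to
\[
\lambda_1-\hat\chi_1(\sigma),\quad\theta+1,\quad\langle g_+,g_-\rangle,\quad\langle\tau,g_-\rangle,\quad\langle g_+,\tau\rangle,\quad\langle\tau,\tau\rangle .
\]
This map is onto by Lemma~\ref{gens}. To see that it kills $\fa$, it suffices to work in a finite quotient of $\Rpdl$ and use the algebra $E$. With $b=b_{g_+}$ and $c=c_{g_-}$, the last four elements are $bc$, $uc$, $bv$ and $uv$. Associativity in $E$ gives $(uc)(bv)=(bc)(uv)$, and \eqref{tame} gives the other four relations. So we have a surjection $\alpha:P/\fa\to\Rpdl$.

Next let $P'=W[[X,Y,b,c,u,v]]$, where $b,c,u,v$ are now variables. Define $\iota:P\to P'$ by fixing $X$, $Y$ and sending $(Z,X_1,X_2,X_3)$ to $(bc,uc,bv,uv)$. Put
\[
Q=P'/(u\,\iota(F_+),\ v\,\iota(F_-)).
\]
Let $S$ be the ring of case (b). By \eqref{tame} there is a map $Q\to S$ sending $X$ to $\lambda_1-\hat\chi_1(\sigma)$, $Y$ to $\theta+1$, and $b,c,u,v$ to the corresponding entries of $\rho(g_+)$, $\rho(g_-)$ and $\rho(\tau)$.

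This map is onto. Indeed, by \eqref{tanS} and the choice of $g_*$ and $g_\pm$, a tangent vector of $S$ which kills these six elements is zero. By the converse in Lemma~\ref{local}, $\rho|_{G_{\QQ_\ell}}$ lifts to $Q$. So Lemma~\ref{count} and (L) bound the number of generators of the kernel by $6-2-2-2=0$. Thus $Q=S$.

The trace of $\rho$ now gives a map $\Rpdl\to Q$, whose composite with $\alpha$ is induced by $\iota$. It remains to show that this composite is injective.

Give $b,u$ weight $1$, give $c,v$ weight $-1$, and give $X,Y$ weight $0$. The monomials of $P$ not divisible by $X_1X_2$ map bijectively to the monomials of $P'$ of weight $0$. So $\iota$ has kernel $(X_1X_2-ZX_3)$, and its image consists of all series of weight $0$.

Suppose $\iota(f)=f_+u\,\iota(F_+)+f_-v\,\iota(F_-)$. Taking parts of weight $0$, we may assume that $f_\pm$ has weight $\mp1$. Every monomial of $f_+$ is then divisible by $c$ or $v$, so $f_+u\in\iota((X_1,X_3))$. In the same way $f_-v\in\iota((X_2,X_3))$. Hence $f\in\fa$, and $\alpha$ is an isomorphism.

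\smallskip
(2) The relations $X_3F_+=X_3F_-=0$ give $X_3(L(X_3)^2-1)=0$. The polynomial $q_\ell$ has degree $\ell-1$ and leading coefficient $2^{\ell-1}$, and $\sqrt{1+X_3}$ is transcendental over $\FF$. So $L^2-1$ is non-zero in $\FF[[X_3]]$. It follows that $X_3$ is nilpotent in $\Rpdl/(p)$.

Modulo $(p,X_3)$ we have $F_-=Y$ and $F_+=Y/(Y-1)$. Therefore
\[
\Rpdl/(p,X_3)\simeq\FF[[X,Y,Z,X_1,X_2]]/(X_1X_2,X_1Y,X_2Y).
\]
This ring is reduced, since the ideal is generated by squarefree monomials.

\smallskip
(3) By (2), $\Rpdl/(p)$ has dimension $3$. As $\fa\subset(X_1,X_2,X_3)$, the ring $\Rpdl$ has dimension $4$. So $\fa$ and its image $\bar\fa$ in $P/(p)$ are both ideals of height $3$ in regular local rings. If either quotient were a complete intersection, its ideal would be generated by three elements \cite[Theorem 21.2]{Mat}. In both cases $\bar\fa$ would be generated by three elements.

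Modulo $p$, the series $F_\pm$ has no constant term, and its linear term is $\mp Y-L'(0)X_3$. So $\bar\fa$ lies in the square of the maximal ideal. The quadratic terms of its first four generators are linearly independent, because they involve $X_1X_2$, $X_1Y$, $X_3Y$ and $X_2Y$ respectively, and each of these monomials occurs in only one of them. Hence $\bar\fa$ needs at least four generators.
\end{proof}

\end{document}
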